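\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}^{+}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\snr}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}

\title[Potential estimates and maximal regularity]{Potential estimates and maximal regularity for fully nonlinear elliptic equations with non-homogeneous degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35J70, 35B65, 35D40}
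\keywords{Fully nonlinear degenerate equations, double phase problems, potential estimates, Calder\'on-Zygmund theory}

\begin{document}

\begin{abstract}
Viscosity solutions of fully nonlinear elliptic equations with double phase, or arbitrary, gradient degeneracy are shown to satisfy a pointwise gradient potential estimate, and to be $C^{1}$ when the datum lies in $L^{n,1}$. For convex operators, the field $\snr{Du}^{p}Du$ has a derivative which is as integrable as the datum.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{intro}
We establish borderline and maximal regularity for viscosity solutions of
\begin{equation}\label{eq}
\Phi(x,\snr{Du})F(D^{2}u)=f(x)\quad\mbox{in }\Omega,
\end{equation}
where $\Omega\subset\R^{n}$ is open, $n\ge2$, and $F$ is $(\lambda,\Lambda)$-elliptic. The degeneracy law $\Phi(x,t)$ is only required to be continuous, non-decreasing in $t$ and positive for $t>0$. The model is the double phase law
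\begin{equation}\label{dp}
\Phi(x,t)=t^{p}+a(x)t^{q},\qquad 0\le a\in C(\Omega),\qquad 0<p\le q,
\end{equation}
which originates in the variational work of Zhikov \cite{z}. De Filippis \cite{df} proved that solutions of \eqref{eq}--\eqref{dp} are $C^{1,\gamma}$ for some $\gamma>0$, with a bound in terms of $\nr{f}_{L^{\infty}}$. This extended the theorem of Imbert and Silvestre \cite{is} for $a\equiv0$.

For uniformly elliptic equations one knows much more. The gradient is controlled pointwise by the modified Riesz potential
\[
\I^{f}_{s}(x,r):=\int_{0}^{r}\Big(\fint_{B_{\rho}(x)}\snr{f}^{s}\,dy\Big)^{1/s}d\rho
\]
with $s<n$ close to $n$, and it is continuous if $f$ belongs to the Lorentz space $L^{n,1}$ \cite{dkm}. If $F$ is convex, then $f\in L^{m}$ implies $D^{2}u\in L^{m}$ for every finite $m$ above an exponent $n_{E}<n$ \cite{caf,esc}. We show that both theories survive the degeneracy. Throughout the paper,
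\[
s_{0}:=\max\Big\{n_{E},\,n-\frac{\lambda}{12\Lambda}\Big\}<n,\qquad s\in(s_{0},n),\qquad G_{B}(t):=t\inf_{y\in B}\Phi(y,t)
\]
for balls $B\Subset\Omega$. We write $\alpha_{0}$ for a H\"older exponent of the gradients of solutions to $F(D^{2}h)=0$, see \eqref{hom}. The word \emph{solution} means either a viscosity solution with $f$ continuous, or an $L^{n}$-viscosity solution with $f\in L^{n,1}_{loc}(\Omega)$; see Section \ref{mass}.

\begin{theorem}\label{pot}
Under assumptions \eqref{ell} and \eqref{assphi}, every solution $u$ of \eqref{eq} belongs to $C^{1}(\Omega)$. For every ball $B=B_{r}(x)\Subset\Omega$,
\begin{equation}\label{potest}
\snr{Du(x)}\le c\,G_{B}^{-1}\big(\I^{f}_{s}(x,r)\big)+\frac{c}{r}\osc_{B}u,\qquad c=c(n,\lambda,\Lambda,s).
\end{equation}
Moreover, let $B_{R}\subset B_{2R}\Subset\Omega$ be concentric balls, let $\alpha\in(0,\alpha_{0})$, and set $\tau(\rho):=G_{B_{2R}}^{-1}\big(\sup_{z\in B_{R}}\I^{f}_{s}(z,\rho)\big)$. Then $\tau(\rho)\to0$ as $\rho\to0$, and for $x,y\in B_{R}$ with $0<\snr{x-y}\le R/2$,
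\begin{equation}\label{modest}
\snr{Du(x)-Du(y)}\le c\,\varpi(\snr{x-y}),\qquad
\varpi(r):=\Big(\frac rR\Big)^{\alpha}\frac{\osc_{B_{2R}}u}{R}+\sup_{r\le\rho\le R}\Big(\frac r\rho\Big)^{\alpha}\tau(\rho).
\end{equation}
Here $c$ also depends on $\alpha$ and on the constants in \eqref{hom}.
\end{theorem}

For the law \eqref{dp} we have $G_{B}(t)=t^{p+1}+(\inf_{B}a)t^{q+1}$. In particular, by \eqref{lor} below,
\[
\nr{Du}_{L^{\infty}(B_{R})}\le c\nr{f}_{L^{n,1}(B_{2R})}^{\frac1{p+1}}+\frac cR\osc_{B_{2R}}u,
\]
with $c$ independent of $p$, $q$ and $a$. The space $L^{n,1}$ cannot be replaced by a larger Lorentz space $L^{n,\theta}$, see Remark \ref{r1}. If $f$ lies in the Marcinkiewicz space $L^{m,\infty}$ with $n<m\le\infty$, then \eqref{modest} gives $Du\in C^{0,\gamma}_{loc}$ for all positive $\gamma<\alpha_{0}$ such that $\gamma\le(1-n/m)/(p+1)$. The case $m=\infty$ contains the main result of \cite{df}.

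Our second result is the Calder\'on-Zygmund estimate for \eqref{eq}. We put $V(z):=\snr{z}^{p}z$.

\begin{theorem}\label{cz}
Assume \eqref{ell} and \eqref{assphi}, let $F$ be convex or concave, and let $s_{0}<m<\infty$. Let $u$ be a solution of \eqref{eq} with $f\in L^{m}_{loc}(\Omega)$, and let $B_{3R}=B_{3R}(x_{0})\Subset\Omega$. Set $\omega:=R^{-1}\osc_{B_{3R}}u$.
\begin{itemize}
\item[(i)] If $\Phi(x,t)\ge t^{p}$ for some $p>0$, then $V(Du)\in W^{1,m}_{loc}(\Omega)$ and
\[
\Big(\fint_{B_{R}}\snr{DV(Du)}^{m}dx\Big)^{1/m}\le c\Big(\fint_{B_{3R}}\snr{f}^{m}dx\Big)^{1/m}+c\,\frac{\omega^{p+1}}{R},
\]
with $c=c(n,\lambda,\Lambda,p,m)$. In particular $u\in W^{2,m}_{loc}(\{Du\neq0\})$.
\item[(ii)] If $\Phi$ is given by \eqref{dp} with $a\in C^{0,\beta}$, $\beta\in(0,1]$ and $q\le p+\beta$, then
\[
\Big(\fint_{B_{R}}\big[(\snr{Du}^{p}+a(x)\snr{Du}^{q})\snr{D^{2}u}\big]^{m}dx\Big)^{1/m}\le c\Big(\fint_{B_{3R}}\snr{f}^{m}dx\Big)^{1/m}+c\,\frac{\omega^{p+1}+a(x_{0})\omega^{q+1}}{R}.
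\]
The integrand on the left is understood to vanish on $\{Du=0\}$, and $c$ also depends on $q$ and on an upper bound for $R^{\beta}[a]_{0,\beta;B_{3R}}\omega^{q-p}$.
\end{itemize}
\end{theorem}

Thus, under exactly the hypotheses of \cite{df} and for convex $F$, the field $\snr{Du}^{p}Du$ lies in $W^{1,m}_{loc}$ for every finite $m$. The power $p$ cannot be lowered, and convexity cannot simply be dropped, see Remark \ref{r3}. The bound $q\le p+\beta$ in (ii) is the one known for bounded minimizers of double phase functionals \cite{comi}. For $m\le n$, Theorem \ref{cz} is an a priori estimate, since our solutions have data in $L^{n,1}_{loc}$. We do not determine the optimal threshold $s_{0}$; Remark \ref{r2} shows that a restriction of the type $n-s\le c\lambda/\Lambda$ is necessary in \eqref{potest}.

Both theorems depend on working with norms of $f$ \emph{below} the exponent $n$. The basic compactness result is the following. It concerns the class $\CC_{F}(\xi,T,g)$ of Section \ref{small}, whose members satisfy $\snr{F(D^{2}v)}\le g$ only where $\snr{\xi+Dv}\ge T$.

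\begin{theorem}\label{hol}
Assume \eqref{ell}. Let $\xi\in\R^{n}$ and let $v\in\CC_{F}(\xi,T,g)$ in $B_{1}$, with $\snr{v}\le1$, $\nr{g}_{L^{s}(B_{1})}\le1$ and $T\le(1+\snr{\xi})/4$. Then $[v]_{0,1/2;B_{3/4}}\le c(n,\lambda,\Lambda,s)$.
\end{theorem}

Let us compare these results with earlier work. For bounded data, the optimal H\"older exponent of the gradient was found in \cite{art} for pure powers and in \cite{dsr} for \eqref{dp}. Data in $L^{m}$, $m>n$, were treated by Kim and Lee \cite{kl} for pure powers, and by Wang, Yin and Zhuang \cite{wyz} for laws which include \eqref{dp}; see also the work of Pimentel, Santos and Teixeira discussed in \cite{wyz}. The papers \cite{kl} and \cite{wyz} also cover, respectively, $x$-dependent operators and singular laws, which we do not consider. For $f\in L^{n,1}$ the best previous result we know of is the log-Lipschitz estimate of \cite{kl}. The same paper asks whether a H\"older estimate holds for $f\in L^{s}$ with some $s<n$, and Theorem \ref{hol} answers this question. For general laws and bounded data, $C^{1}$-regularity was proved in \cite{appt,an} under a Dini condition on the inverse of the law. Theorem \ref{pot} needs no such condition and applies, for instance, to $\Phi(t)=e^{-1/t}$. At the second order, Byun, Kim and Oh \cite{bko} proved that $V(Du)\in W^{1,\delta}$ for some small $\delta>0$, without convexity, and Miao, Peng and Zhou \cite{mpz} developed an $L^{2}$-theory for equations driven by the normalized $p$-Laplacian.

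The main new tool is a \emph{monotone corrector}, Lemma \ref{corr}. It is customary to remove an unbounded datum by subtracting a solution of a Pucci equation \cite{ccks}. For \eqref{eq} this has been done when the corrector is small in $C^{1}$ \cite{kl,wyz}, which is out of reach for data that are small only in $L^{s}$. Our corrector may have a large gradient, but it is monotone in a prescribed direction, so it never pushes the gradient of a test function towards the degenerate region. The remaining ingredients adapt known ideas: the improvement of flatness of \cite{is}, the viewpoint of equations holding only where the gradient is large \cite{is2,cf}, the use of local correctors within the Ishii-Lions method as in \cite[Lemma 4.1]{wyz}, the exit time argument of Kuusi and Mingione \cite{km}, and Caffarelli's level set method \cite{caf}.

Section \ref{pre} fixes the setting. In Section \ref{sechol} we construct the correctors and prove Theorem \ref{hol}. Theorems \ref{pot} and \ref{cz} are proved in Sections \ref{secpot} and \ref{seccz}.

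\section{Preliminaries}\label{pre}
We collect here the notation, the assumptions, and the known results that will be used.

\subsection{Notation}
Balls are open, and $B_{r}=B_{r}(0)$ unless a center is specified. The letter $c$ denotes a constant larger than one which may change from line to line. It is always allowed to depend on $n,\lambda,\Lambda,s$. The H\"older seminorm on $U$ is $[\,\cdot\,]_{0,\beta;U}$.

For a continuous function $u$ we define
\[
E(x,r):=\frac1r\min_{\ell\ \mathrm{affine}}\nr{u-\ell}_{L^{\infty}(B_{r}(x))},\qquad O(x,r):=\frac1{2r}\osc_{B_{r}(x)}u,
\]
and we let $\xi(x,r)$ be the slope of a minimizing $\ell$. Then
\begin{equation}\label{ex1}
E(x,r)\le O(x,r),\qquad \big|\,\snr{\xi(x,r)}-O(x,r)\big|\le E(x,r).
\end{equation}
If $B_{\rho}(y)\subset B_{r}(x)$, then
\begin{equation}\label{ex2}
E(y,\rho)\le\frac r\rho E(x,r),\qquad O(y,\rho)\le\frac r\rho O(x,r),\qquad \snr{\xi(y,\rho)-\xi(x,r)}\le\frac{2r}\rho E(x,r).
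\end{equation}
We also set $\mu_{g}(x,r):=r^{1-n/s}\nr{g}_{L^{s}(B_{r}(x))}$, so that
\begin{equation}\label{mu}
\mu_{g}(x,r)\le c\int_{r}^{2r}\Big(\fint_{B_{\rho}(x)}\snr{g}^{s}dy\Big)^{1/s}d\rho.
\end{equation}

Given $f$ on a ball $B$, let $A_{j}:=\{x\in B:\snr{f(x)}>2^{j}\}$ for $j\in\mathbb Z$. Then $\snr{f}\le\sum_{j}2^{j+1}1_{A_{j}}$, and $\nr{f}_{L^{n,1}(B)}$ is comparable to $\sum_{j}2^{j}\snr{A_{j}}^{1/n}$. Since $s<n$, every measurable set $A$ satisfies $\I^{1_{A}}_{s}(x,r)\le c\min\{r,\snr{A}^{1/n}\}$. By Minkowski's inequality, for $B_{r}(x)\subset B$,
\begin{equation}\label{lor}
\I^{f}_{s}(x,r)\le c\sum_{j}2^{j}\min\{r,\snr{A_{j}}^{1/n}\}\le c\nr{f}_{L^{n,1}(B)}.
\end{equation}
If $f\in L^{n,1}(B)$, the sum tends to zero with $r$. If $f\in L^{m,\infty}(B)$ with $m>n$, it is at most $c(m)\nr{f}_{L^{m,\infty}(B)}r^{1-n/m}$.

\subsection{On uniformly elliptic operators}
Let $\M(X):=\sup\{\operatorname{tr}(AX):\lambda\,\mathrm{Id}\le A\le\Lambda\,\mathrm{Id}\}$ be the maximal Pucci operator, which is sublinear. We assume that
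\begin{equation}\label{ell}
F(0)=0,\qquad F(X+Y)-F(X)\le\M(Y)\quad\mbox{for all symmetric matrices }X,Y.
\end{equation}
This is $(\lambda,\Lambda)$-ellipticity. To pass to the sign convention of \cite{df}, replace $(F,f)$ by $(-F,-f)$. The first result below defines $n_{E}$; see \cite{caf,esc}, \cite[Corollary 3.10]{ccks} and \cite[Theorem 8.1]{cc}.

\begin{proposition}\label{pucci}
There is $n_{E}=n_{E}(n,\lambda,\Lambda)\in[n/2,n)$ with the following property. For $g\in L^{\infty}(B_{3})$, the problem $\M(D^{2}\psi)=-g$ in $B_{3}$, $\psi=0$ on $\partial B_{3}$, has a strong solution such that
\[
\nr{\psi}_{W^{2,m}(B_{2})}\le c(n,\lambda,\Lambda,m)\nr{g}_{L^{m}(B_{3})}\quad\mbox{for all }m\in(n_{E},\infty).
\]
If $g$ is smooth, then $\psi\in C^{2}(B_{3})$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 3.2]{cil}}]\label{sums}
Let $v_{1},v_{2}$ be continuous, let $\phi$ be $C^{2}$ near $(x',y')$, and let $v_{1}(x)-v_{2}(y)-\phi(x,y)$ have a local maximum at $(x',y')$. Then there are a limiting superjet $(D_{x}\phi,X)$ of $v_{1}$ at $x'$ and a limiting subjet $(-D_{y}\phi,Y)$ of $v_{2}$ at $y'$ such that $\operatorname{diag}(X,-Y)\le D^{2}\phi+\mathrm{Id}$. The derivatives of $\phi$ are evaluated at $(x',y')$.
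\end{proposition}

\begin{proposition}[{\cite[Lemma 7.8]{cc}, \cite[Proposition 3.1]{ass}}]\label{w2e}
Let $Z$ be a bounded continuous viscosity solution of $\M(D^{2}Z)\ge0$ in $B_{1/2}$. For every $y\in B_{1/4}$ outside a set of measure at most $c\nr{Z}_{L^{\infty}(B_{1/2})}^{\eps_{0}}$, there is $b\in\R^{n}$ such that
\[
Z(x)\le Z(y)+b\cdot(x-y)+\snr{x-y}^{2}\quad\mbox{for all }x\in B_{1/2}.
\]
The constants $c$ and $\eps_{0}>0$ depend only on $n,\lambda,\Lambda$.
\end{proposition}

\subsection{Main assumptions}\label{mass}
On the degeneracy law we assume
\begin{equation}\label{assphi}
\Phi\in C(\Omega\times[0,\infty)),\qquad \Phi(x,\cdot)\mbox{ is non-decreasing},\qquad \Phi(x,t)>0\mbox{ for }t>0.
\end{equation}
Then $G_{B}$ is an increasing homeomorphism of $[0,\infty)$ for every ball $B\Subset\Omega$. We work in either of two frameworks:
\begin{itemize}
\item[(C)] the data are continuous, and the test functions are of class $C^{2}$;
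\item[(L)] the data are locally in $L^{n,1}$, and the test functions are of class $W^{2,n}$.
\end{itemize}
A function $u\in C(\Omega)$ is a \emph{solution} of \eqref{eq} if, whenever $\varphi$ is a test function and $u-\varphi$ has a local maximum at $x_{0}$,
\[
\operatorname*{ess\,lim\,sup}_{x\to x_{0}}\big[\Phi(x,\snr{D\varphi})F(D^{2}\varphi)-f\big]\ge0,
\]
and if the essential lower limit is non-positive at local minima. In (C) this is the usual definition, and in (L) it is the one of \cite{ccks}. A function $g\ge0$ is \emph{admissible} on a ball $B$ if $g\in C(\bar B)$ in case (C), or $g\in L^{n,1}(B)$ in case (L).

\subsection{The homogeneous problem}
Viscosity solutions of $F(D^{2}h)=0$ are called $F$-harmonic. We use the following facts, for which see \cite[Chapters 4--6]{cc} and \cite{cil}. The Dirichlet problem in a ball with continuous boundary values has a unique solution. This solution obeys the maximum principle, and H\"older boundary values give a global H\"older estimate depending on $F$ only through $\lambda,\Lambda$. We denote by $\alpha_{0}\in(0,1]$ and $c_{0}$ any two numbers such that
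\begin{equation}\label{hom}
[Dh]_{0,\alpha_{0};B_{r/2}(x)}\le c_{0}\,r^{-1-\alpha_{0}}\nr{h}_{L^{\infty}(B_{r}(x))}
\end{equation}
for all balls $B_{r}(x)$ and all $h$ that are $F$-harmonic there. Such numbers can always be chosen depending only on $n,\lambda,\Lambda$. If $F$ is convex or concave, then $h\in C^{2}$ and one can take $\alpha_{0}=1$, $c_{0}=c_{0}(n,\lambda,\Lambda)$.

\begin{proposition}[{\cite[Lemma 6]{is}}]\label{cut}
If $\xi\in\R^{n}$ and $v$ is a continuous viscosity solution of $\snr{\xi+Dv}F(D^{2}v)=0$ in a ball, then $v$ is $F$-harmonic there.
\end{proposition}

\section{$1/2$-H\"older continuity}\label{sechol}

\subsection{Smallness regime}\label{small}
We shall use equation \eqref{eq} only through the following property.

\begin{definition}\label{class}
Let $\xi\in\R^{n}$, $T>0$, and let $g$ be admissible on a ball $B$. A function $v\in C(\bar B)$ belongs to $\CC_{F}(\xi,T,g)$ in $B$ if the following holds for every ball $B'\subset B$, every $\iota>0$, and every test function $\varphi$ with $\snr{\xi+D\varphi}\ge T$ a.e.\ in $B'$:
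\begin{itemize}
\item if $F(D^{2}\varphi)\le-g-\iota$ a.e.\ in $B'$, then $v-\varphi$ has no local maximum in $B'$;
\item if $F(D^{2}\varphi)\ge g+\iota$ a.e.\ in $B'$, then $v-\varphi$ has no local minimum in $B'$.
\end{itemize}
\end{definition}

The class grows with $g$. If $u$ solves \eqref{eq}, then in every ball $B\Subset\Omega$,
\begin{equation}\label{member}
u\in\CC_{F}\big(0,T,\snr{f}/\Phi(\cdot,T)\big)\quad\mbox{for every }T>0.
\end{equation}
Indeed, in the first case of Definition \ref{class} we have $\Phi(x,\snr{D\varphi})F(D^{2}\varphi)-f\le-\iota\Phi(x,T)$ a.e.\ in $B'$, and the second case is symmetric.

Now let $u\in\CC_{F}(0,T,g)$ in $B_{r}(x)$. Let $\ell$ be the affine function with slope $\xi(x,r)$ that realizes $E(x,r)$, and let $K\ge E(x,r)$ be positive. Put
\[
v(y):=\frac{(u-\ell)(x+ry)}{Kr},\qquad \bar F(X):=\frac rKF\Big(\frac KrX\Big),\qquad \bar g(y):=\frac rKg(x+ry).
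\]
Then
\begin{equation}\label{scal}
v\in\CC_{\bar F}\Big(\frac{\xi(x,r)}K,\frac TK,\bar g\Big)\mbox{ in }B_{1},\qquad \snr{v}\le1,\qquad \nr{\bar g}_{L^{s}(B_{1})}=\frac{\mu_{g}(x,r)}K.
\end{equation}
The operator $\bar F$ satisfies \eqref{ell} and \eqref{hom} with the same constants as $F$, and it inherits convexity or concavity.

\subsection{Monotone correctors}
\begin{lemma}\label{corr}
Let $g$ be admissible on $B_{1}$ and let $e$ be a unit vector. There is a test function $w$ on $B_{1}$, continuous up to the boundary, such that
\[
\M(D^{2}w)\le-g\quad\mbox{and}\quad\partial_{e}w\ge0\quad\mbox{a.e.\ in }B_{1},
\]
\[
\nr{w}_{L^{\infty}(B_{1})}+\nr{w}_{W^{2,2n/3}(B_{1})}\le c\nr{g}_{L^{s}(B_{1})}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a monotone supersolution.} Let $\kappa:=\lambda/(12\Lambda)\le1/12$ and
\[
W(x):=\snr{x}^{-\kappa}\big(2x\cdot e-\snr{x}\big).
\]
On the unit sphere we have
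\begin{align*}
\partial_{e}W&=2-2\kappa(x\cdot e)^{2}-(1-\kappa)x\cdot e\ge1-\kappa,\\
D^{2}\snr{x}^{1-\kappa}&=(1-\kappa)\big(\mathrm{Id}-(1+\kappa)x\otimes x\big),\\
D^{2}\big(\snr{x}^{-\kappa}x\cdot e\big)&=-\kappa(e\otimes x+x\otimes e)-\kappa(x\cdot e)\big(\mathrm{Id}-(2+\kappa)x\otimes x\big).
\end{align*}
The moduli of the eigenvalues of the last matrix add up to at most $\kappa(n+3)$. Hence, on the unit sphere,
\[
\M(D^{2}W)\le2\Lambda\kappa(n+3)+\Lambda\kappa-\lambda(n-1)(1-\kappa)\le\frac{\lambda}{12}(18-9n)\le0.
\]
By homogeneity,
\begin{equation}\label{ker}
\partial_{e}W\ge\tfrac12\snr{x}^{-\kappa}\quad\mbox{and}\quad\M(D^{2}W)\le0\qquad\mbox{in }\R^{n}\setminus\{0\}.
\end{equation}
Since $\kappa<1/2$, we also have $W\in W^{2,2n/3}_{loc}(\R^{n})$.

\emph{Step 2: smooth data.} We may assume that $\nr{g}_{L^{s}(B_{1})}=1$. Choose a non-negative $g_{1}\in C^{\infty}_{c}(B_{2})$ with $\nr{g_{1}}_{L^{s}}\le2$ as follows. In case (C) we require $g_{1}\ge g$ in $B_{1}$. In case (L) we require $\nr{g-g_{1}}_{L^{n,1}(B_{1})}\le1$, which is possible by density.

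Let $\psi\in C^{2}(B_{3})$ be given by Proposition \ref{pucci} with datum $g_{1}$. Fix $\chi\in C^{\infty}_{c}(B_{2})$ with $\chi=1$ on $B_{3/2}$, and put $H:=\snr{D^{2}(\chi\psi)}$. Then $H\in C_{c}(B_{2})$, $\nr{H}_{L^{s}}\le c$, and
\begin{equation}\label{rep}
\snr{D\psi(x)}\le c\int_{B_{2}}H(y)\snr{x-y}^{1-n}dy\quad\mbox{for }x\in B_{1}.
\end{equation}
Young's inequality gives
\[
H(y)\snr{x-y}^{1-n}\le H(y)^{s}\snr{x-y}^{-\kappa}+\snr{x-y}^{-\frac{(n-1)s-\kappa}{s-1}}.
\]
The last term is locally integrable precisely because $s>n-\kappa$. By \eqref{ker} and \eqref{rep}, there is therefore a constant $c_{*}=c_{*}(n,\lambda,\Lambda,s)$ such that
\[
\snr{D\psi}\le c_{*}\big(\partial_{e}W*H^{s}+1\big)\quad\mbox{in }B_{1}.
\]
Set $w_{1}:=\psi+c_{*}(W*H^{s}+x\cdot e)$. This function is of class $C^{2}$, and $\partial_{e}w_{1}\ge0$ in $B_{1}$. Sublinearity and \eqref{ker} yield $\M(D^{2}W*H^{s})\le0$, so $\M(D^{2}w_{1})\le-g_{1}$. Finally,
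\[
\nr{W*H^{s}}_{W^{2,2n/3}(B_{1})}\le c\nr{W}_{W^{2,2n/3}(B_{3})}\nr{H}_{L^{s}}^{s}\le c.
\]
As $n/2<2n/3<s$, both norms of $w_{1}$ in the statement are bounded by $c$. In case (C) we take $w=w_{1}$.

\emph{Step 3: the remainder in case (L).} Let $A_{j}:=\{x\in B_{1}:g-g_{1}>2^{j}\}$, so that $\sum_{j}2^{j}\snr{A_{j}}^{1/n}\le c$. Let $\psi_{j}$ be given by Proposition \ref{pucci} with datum $1_{A_{j}}$. We use \eqref{rep} for $\psi_{j}$, split the integral at $\snr{x-y}=\rho:=\snr{A_{j}}^{1/n}$, and apply H\"older's inequality with exponent $2n$ inside and $s$ outside. This gives
\[
\nr{D\psi_{j}}_{L^{\infty}(B_{1})}\le c\rho^{1/2}\snr{A_{j}}^{\frac1{2n}}+c\rho^{1-n/s}\snr{A_{j}}^{1/s}\le c\snr{A_{j}}^{1/n}.
\]
We also have $\nr{\psi_{j}}_{W^{2,n}(B_{1})}\le c\snr{A_{j}}^{1/n}$. Thus $w_{2}:=\sum_{j}2^{j+1}\psi_{j}$ satisfies
\[
\nr{w_{2}}_{W^{2,n}(B_{1})}+\nr{Dw_{2}}_{L^{\infty}(B_{1})}\le c,\qquad \M(D^{2}w_{2})\le-(g-g_{1})_{+}.
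\]
We take $w:=w_{1}+w_{2}+\nr{Dw_{2}}_{L^{\infty}(B_{1})}\,x\cdot e$.
\end{proof}

The correctors remove the datum on a whole half-space of gradients.

\begin{lemma}\label{conv}
Let $v\in\CC_{F}(\xi,T,g)$ in a ball $B$ of radius $\rho$, and let $e$ be a unit vector. Let $w^{\pm}$ be the correctors of Lemma \ref{corr} for the directions $\pm e$, rescaled to $B$, so that
\[
\nr{w^{\pm}}_{L^{\infty}(B)}\le c\rho^{2-n/s}\nr{g}_{L^{s}(B)}.
\]
Suppose that $(\xi+b)\cdot e>T$. If $(b,X)$ is a limiting superjet of $v-w^{+}$ at a point of $B$, then $F(X)\ge0$. If it is a limiting subjet of $v+w^{-}$, then $F(X)\le0$.
\end{lemma}

\begin{proof}
Since the condition on $b$ is open, it suffices to consider jets of $C^{2}$ functions. Let $v-w^{+}-\varphi$ have a local maximum at $y$, with $(\xi+D\varphi(y))\cdot e>T$, and suppose that $F(D^{2}\varphi(y))<0$. For some $\iota>0$ we have, a.e.\ near $y$,
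\[
\big(\xi+D(\varphi+w^{+})\big)\cdot e\ge T,\qquad F\big(D^{2}(\varphi+w^{+})\big)\le F(D^{2}\varphi)+\M(D^{2}w^{+})\le-\iota-g.
\]
This contradicts Definition \ref{class}. The second assertion follows in the same way from the test function $\varphi-w^{-}$, since $\partial_{e}(-w^{-})\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{hol}}
We use the Ishii-Lions method with a modulus whose derivative jumps over the value $\snr{\xi}$. Let $L\ge2$ be large and $\theta\in(0,1/4)$ be small. Both will be chosen in terms of $n,\lambda,\Lambda,s$, first $\theta$ and then $L$. Define $t_{0}\in(0,\infty]$ by $\snr{\xi}=2Lt_{0}^{-1/2}$, and put
\[
\omega_{1}(t):=16L\sqrt t,\qquad \omega_{2}(t):=L\sqrt t+15L\sqrt{t_{0}},\qquad \omega:=\min\{\omega_{1},\omega_{2}\}.
\]
For $t\le t_{0}$ we have $\omega=\omega_{1}$ and $\omega_{1}'\ge4\snr{\xi}$. For $t\ge t_{0}$ we have $\omega=\omega_{2}$ and $\omega_{2}'\le\snr{\xi}/4$.

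Fix $x_{0}\in B_{3/4}$ and $A:=512$. It is enough to show that
\[
\mathcal L(x,y):=v(x)-v(y)-\omega(\snr{x-y})-A\big(\snr{x-x_{0}}^{2}+\snr{y-x_{0}}^{2}\big)\le0
\]
on $\bar B_{1/8}(x_{0})\times\bar B_{1/8}(x_{0})$, for we can then take $x=x_{0}$ or $y=x_{0}$. Suppose that $\mathcal L$ has a positive maximum at $(\bar x,\bar y)$. Then $\bar x,\bar y\in B_{1/16}(x_{0})$ and $\rho:=\snr{\bar x-\bar y}\in(0,1/8)$.

Choose $i$ with $\omega_{i}(\rho)=\omega(\rho)$, and let $\mathcal L_{i}$ be defined with $\omega_{i}$ in place of $\omega$. Since $\mathcal L_{i}\le\mathcal L$, the point $(\bar x,\bar y)$ also maximizes $\mathcal L_{i}$. Write $\omega_{i}'(t)=Nt^{-1/2}$, where $N\ge L/2$, and set
\[
d:=N\rho^{-1/2},\qquad \zeta:=\xi+d\,\frac{\bar x-\bar y}{\rho},\qquad d_{*}:=\max\{d,\snr{\xi}\}.
\]
Either $d\ge4\snr{\xi}$ or $d\le\snr{\xi}/4$, so $\snr{\zeta}\ge3d_{*}/4$. Moreover $d_{*}\ge1$, so $T\le d_{*}/2$.

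We apply Lemma \ref{conv} with $e:=\zeta/\snr{\zeta}$, taking $w^{+}$ on $B_{\theta\rho}(\bar x)$ and $w^{-}$ on $B_{\theta\rho}(\bar y)$. As $2-n/s\ge1/2$, we have $\snr{w^{\pm}}\le c\rho^{1/2}$. On the product of the two closed balls consider
\[
\mathcal L_{i}(x,y)-w^{+}(x)-w^{-}(y)-\theta N\rho^{-3/2}\big(\snr{x-\bar x}^{2}+\snr{y-\bar y}^{2}\big).
\]
On the boundary, the last penalty is at least $\theta^{3}N\rho^{1/2}$, which exceeds $4c\rho^{1/2}$ for large $L$. Hence the maximum is attained at an interior point $(x',y')$. The vector $z:=x'-y'$ satisfies $\snr{z-(\bar x-\bar y)}\le2\theta\rho$.

Proposition \ref{sums} provides a limiting superjet $(b_{1},X)$ of $v-w^{+}$ at $x'$ and a limiting subjet $(b_{2},Y)$ of $v+w^{-}$ at $y'$, with
\[
\Big|b_{j}-d\,\frac{\bar x-\bar y}{\rho}\Big|\le c\,\theta d+A,\qquad j=1,2.
\]
For small $\theta$ and large $L$ we get $(\xi+b_{j})\cdot e>d_{*}/2\ge T$. Lemma \ref{conv} then gives $F(X)\ge0\ge F(Y)$.

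Let $k:=2A+2\theta N\rho^{-3/2}+1$ and $\hat z:=z/\snr{z}$. Testing the matrix inequality on vectors of the form $(\nu,\nu)$ and on $(\hat z,-\hat z)$, we find
\[
X-Y-2k\,\mathrm{Id}\le0,\qquad (X-Y-2k\,\mathrm{Id})\hat z\cdot\hat z\le4\omega_{i}''(\snr{z})\le-\tfrac12N\rho^{-3/2}.
\]
Consequently,
\[
0\le F(X)-F(Y)\le\M(X-Y)\le2n\Lambda k-\tfrac\lambda2N\rho^{-3/2}.
\]
The right-hand side is negative if $\theta$ is small and $L$ is large. This contradiction proves the theorem. \qed

\section{$C^{1}$-local regularity}\label{secpot}
We begin with an $F$-harmonic approximation lemma. It is important that the threshold $T$ is only required to be small relative to $1+\snr{\xi}$.

\begin{lemma}\label{har}
For every $\delta>0$ there is $\eps=\eps(n,\lambda,\Lambda,s,\delta)\in(0,1/4]$ with the following property. Let $v\in\CC_{F}(\xi,T,g)$ in $B_{1}$, with
\[
\snr{v}\le1,\qquad \nr{g}_{L^{s}(B_{1})}\le\eps,\qquad T\le\eps(1+\snr{\xi}).
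\]
Then the $F$-harmonic function $h$ in $B_{3/4}$ with $h=v$ on $\partial B_{3/4}$ satisfies $\snr{v-h}\le\delta$ in $B_{3/4}$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $F_{j},\xi_{j},T_{j},g_{j},v_{j},h_{j}$ with $\eps_{j}\to0$. By \eqref{ell}, Theorem \ref{hol} and the global H\"older estimate for $h_{j}$, we may assume that $F_{j}\to F_{*}$ locally uniformly, and that $v_{j}\to v_{*}$ and $h_{j}\to h_{*}$ uniformly on $\bar B_{3/4}$. The function $h_{*}$ is $F_{*}$-harmonic and equals $v_{*}$ on $\partial B_{3/4}$. By uniqueness, we reach a contradiction once we show that $v_{*}$ is $F_{*}$-harmonic. Let $\varphi\in C^{2}$, and let $v_{*}-\varphi$ have a strict local maximum at $x_{0}\in B_{3/4}$. Up to a subsequence, one of two cases occurs.

\emph{Case 1: $\snr{\xi_{j}}\to\infty$.} Let $w_{j}^{+}$ be the corrector of Lemma \ref{conv} on $B_{1}$ for the direction $e_{j}:=\xi_{j}/\snr{\xi_{j}}$. Then $w_{j}^{+}\to0$ uniformly, so $v_{j}-w_{j}^{+}-\varphi$ has a local maximum at points $x_{j}\to x_{0}$. For large $j$ we have $(\xi_{j}+D\varphi(x_{j}))\cdot e_{j}>T_{j}$, and hence $F_{j}(D^{2}\varphi(x_{j}))\ge0$. In the limit, $F_{*}(D^{2}\varphi(x_{0}))\ge0$. Local minima are treated with $w_{j}^{-}$.

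\emph{Case 2: $\xi_{j}\to\xi_{*}$.} Now $T_{j}\to0$. If $\xi_{*}+D\varphi(x_{0})\ne0$, the same argument applies with $e_{j}$ equal to the direction of this vector. Thus $\snr{\xi_{*}+Dv_{*}}F_{*}(D^{2}v_{*})=0$ in the viscosity sense, and Proposition \ref{cut} concludes the proof.
\end{proof}

\begin{lemma}\label{step}
Let $\alpha\in(0,\alpha_{0})$. There are $\sigma,\eps\in(0,1/4]$, depending only on $n,\lambda,\Lambda,s,\alpha,\alpha_{0},c_{0}$, such that $\sigma^{\alpha}\le1/2$ and every $u\in\CC_{F}(0,T,g)$ in $B_{r}(x)$ satisfies
\begin{equation}\label{decay}
E(x,\sigma r)\le\sigma^{\alpha}\max\Big\{E(x,r),\ \frac{\mu_{g}(x,r)}{\eps},\ \frac T\eps-\snr{\xi(x,r)}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hom} we can fix $\sigma\le1/4$, with $\sigma^{\alpha}\le1/2$, such that every $F$-harmonic function $h$ in $B_{3/4}$ with $\snr{h}\le1$ differs from its tangent plane at $0$ by at most $\sigma^{1+\alpha}/2$ in $B_{\sigma}$. Let $\eps$ be given by Lemma \ref{har} for $\delta=\sigma^{1+\alpha}/2$.

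Let $K$ be the maximum in \eqref{decay}. If $K=0$, then $u$ is affine. Otherwise, the function $v$ in \eqref{scal} satisfies the hypotheses of Lemma \ref{har}. It is therefore within $\sigma^{1+\alpha}$ of an affine function in $B_{\sigma}$. Scaling back gives \eqref{decay}.
\end{proof}

The last term in \eqref{decay} disappears when the slope is large. For this reason $T$ is not summed over the scales in the next result.

\begin{proposition}\label{iter}
If $u\in\CC_{F}(0,T,g)$ in $B_{r}(x)$, then for all $\rho\in(0,r]$,
\[
\snr{\xi(x,\rho)-\xi(x,r)}\le c\,\Gamma,\qquad \Gamma:=T+E(x,r)+\I^{g}_{s}(x,r),
\]
with $c=c(n,\lambda,\Lambda,s)$.
\end{proposition}

\begin{proof}
We use Lemma \ref{step} with $\alpha_{0},c_{0}$ depending only on $n,\lambda,\Lambda$ and with $\alpha=\alpha_{0}/2$. Let $r_{k}:=\sigma^{k}r/2$, and let $E_{k},\xi_{k},\mu_{k}$ be the values of $E,\xi,\mu_{g}$ at $(x,r_{k})$. By \eqref{mu}, $\sum_{k}\mu_{k}\le c\Gamma$. By \eqref{decay} and induction, $E_{k}\le c\Gamma$ for all $k$.

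Let $J:=\{k:\snr{\xi_{k}}\le T/\eps\}$. Suppose that $i<j$ and that no index strictly between $i$ and $j$ belongs to $J$. Then \eqref{decay} gives $E_{k+1}\le E_{k}/2+\mu_{k}/(2\eps)$ for $i<k<j$. Summing and reabsorbing, we obtain
\[
\sum_{k=i+1}^{j}E_{k}\le2E_{i+1}+\frac1\eps\sum_{k}\mu_{k}\le c\Gamma.
\]
By \eqref{ex2} it follows that
\begin{equation}\label{run}
\snr{\xi_{j}-\xi_{i}}\le\frac2\sigma\sum_{k=i}^{j-1}E_{k}\le c\Gamma.
\end{equation}

Now fix $k$. If $J\cap[0,k]$ is empty, then \eqref{run} gives $\snr{\xi_{k}-\xi_{0}}\le c\Gamma$. Otherwise, let $i_{0}$ and $i_{1}$ be the first and the last element of this set. Then
\[
\snr{\xi_{k}-\xi_{0}}\le\snr{\xi_{k}-\xi_{i_{1}}}+\frac{2T}{\eps}+\snr{\xi_{i_{0}}-\xi_{0}}\le c\Gamma,
\]
again by \eqref{run}. The remaining radii are handled by \eqref{ex2}.
\end{proof}

\subsection{Proof of Theorem \ref{pot}}
By \eqref{lor}, $\tau(\rho)\to0$ as $\rho\to0$. Splitting the supremum in \eqref{modest} at $\rho=\sqrt{rR}$ shows that $\varpi(r)\to0$ as well.

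Let $x\in B_{R}$ and $\rho\le R$. For $T>\tau(\rho)$ and $g:=\snr{f}/\Phi(\cdot,T)$, the definition of $G_{B_{2R}}$ gives
\begin{equation}\label{choice}
\I^{g}_{s}(x,\rho)\le\frac{\I^{f}_{s}(x,\rho)}{\inf_{B_{2R}}\Phi(\cdot,T)}\le T.
\end{equation}
We combine \eqref{member}, \eqref{mu}, \eqref{choice} and \eqref{decay}, and let $T$ decrease to $\tau(\rho)$. The result is
\[
E(x,\sigma\rho/2)\le\sigma^{\alpha}\max\{E(x,\rho/2),\,c\,\tau(\rho)\}.
\]
Iterating along $\rho=\sigma^{k}R$, and using \eqref{ex1} and \eqref{ex2}, we obtain
\begin{equation}\label{edec}
E(x,r)\le c\,\varpi(r)\quad\mbox{for all }r\le R.
\end{equation}
Proposition \ref{iter}, with $T$ decreasing to $\tau(r)$, now gives $\snr{\xi(x,\rho)-\xi(x,r)}\le c\,\varpi(r)$ for $\rho\le r$. Hence $\xi(x,\rho)$ converges as $\rho\to0$. Furthermore,
\[
\snr{u(y)-u(x)-\xi(x,\rho)\cdot(y-x)}\le2\rho E(x,\rho)\quad\mbox{if }\snr{y-x}=\rho.
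\]
By \eqref{edec}, $u$ is differentiable at $x$, with $Du(x)=\lim_{\rho\to0}\xi(x,\rho)$ and $\snr{Du(x)-\xi(x,r)}\le c\,\varpi(r)$.

If $x,y\in B_{R}$ and $r=\snr{x-y}\le R/2$, then \eqref{ex2} gives $\snr{\xi(y,r)-\xi(x,2r)}\le4E(x,2r)$. Since $\varpi(2r)\le2\varpi(r)$, this proves \eqref{modest}. In particular $u\in C^{1}(\Omega)$.

Finally, let $B=B_{r}(x)\Subset\Omega$ and $T>G_{B}^{-1}(\I^{f}_{s}(x,r))$. As in \eqref{choice}, we have $\I^{g}_{s}(x,r)\le T$. Proposition \ref{iter} and \eqref{ex1} yield
\[
\snr{Du(x)}\le\snr{\xi(x,r)}+c\big(T+E(x,r)\big)\le cT+c\,O(x,r),
\]
and \eqref{potest} follows. \qed

\begin{remark}\label{r1}
For $\theta>1$ there is no gradient bound in terms of $\nr{f}_{L^{n,\theta}}$. Take \eqref{dp} with $a$ bounded, and in $B_{1/100}$ let
\[
u_{\delta}(x):=x_{1}\log\log\big((\snr{x}^{2}+\delta^{2})^{-1/2}\big),\qquad 0<\delta<1/100.
\]
These smooth functions are uniformly bounded. They solve \eqref{eq} with data bounded by
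\[
c\,\frac{(\log\log(1/\snr{x}))^{q}}{\snr{x}\log(1/\snr{x})},
\]
and this function lies in $L^{n,\theta}$ for every $\theta>1$. However, $\snr{Du_{\delta}(0)}\to\infty$ as $\delta\to0$.
\end{remark}

\begin{remark}\label{r2}
Let $F=\M$ and $\Phi=t^{p}$, and suppose that $\gamma:=(n-1)\lambda/\Lambda<1$. Pucci's function $-\snr{x}^{1-\gamma}$ is $F$-harmonic away from the origin. Smoothing it inside $B_{\delta}$ produces solutions whose data $f_{\delta}$ are supported in $B_{\delta}$ and bounded by $c\,\delta^{-1-(p+1)\gamma}$. If $s<n/(1+(p+1)\gamma)$, then $\I^{f_{\delta}}_{s}(x,1)\to0$ for each $x\ne0$. Estimate \eqref{potest} would then imply that $\snr{x}^{-\gamma}$ is bounded near the origin, so it fails for such $s$.
\end{remark}

\section{$W^{1,m}$-local regularity}\label{seccz}
In this section $F$ is convex or concave. We first show that, when the shift is large, second order bounds hold at most points.

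\begin{lemma}\label{meas}
There is $N_{1}=N_{1}(n,\lambda,\Lambda)$ such that for every $\delta>0$ there is $\eps=\eps(n,\lambda,\Lambda,s,\delta)\in(0,1/4]$ with the following property. Let $v\in\CC_{F}(\xi,T,g)$ in $B_{1}$, with
\[
\snr{v}\le1,\qquad \nr{g}_{L^{s}(B_{1})}\le\eps,\qquad \snr{\xi}\ge1/\eps,\qquad T\le\eps\snr{\xi}.
\]
Then for every $y\in B_{1/4}$ outside a set of measure at most $\delta$ there is $b\in\R^{n}$ such that
\[
\snr{b}\le N_{1},\qquad \snr{v(x)-v(y)-b\cdot(x-y)}\le N_{1}\snr{x-y}^{2}\quad\mbox{for all }x\in B_{1/8}(y).
\]
\end{lemma}

\begin{proof}
Let $\iota\in(0,1/32)$. Take $h$ from Lemma \ref{har}, and take $w^{+}$ from Lemma \ref{conv} on $B_{1}$ with $e=\xi/\snr{\xi}$. We have $\nr{h}_{C^{2}(\bar B_{5/8})}\le c(n,\lambda,\Lambda)$. If $\eps$ is small in terms of $\iota$, then $z:=v-w^{+}-h$ satisfies $\snr{z}\le2\iota$ on $\bar B_{5/8}$.

Suppose that $\varphi\in C^{2}$ touches $z$ from above at a point of $B_{5/8}$ where $\snr{D\varphi}\le1$. At that point $(\xi+D\varphi+Dh)\cdot e\ge\snr{\xi}-c>T$, provided $\eps$ is small. Lemma \ref{conv} and $F(D^{2}h)=0$ give
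\begin{equation}\label{sub}
0\le F(D^{2}\varphi+D^{2}h)\le\M(D^{2}\varphi).
\end{equation}

Consider the $1$-Lipschitz function
\[
Z(x):=\max_{x'\in\bar B_{5/8}}\{z(x')-\snr{x-x'}\},\qquad x\in B_{1/2}.
\]
We have $z\le Z$ and $\snr{Z}\le2\iota$. Any maximizer $x'$ lies within distance $4\iota<1/8$ of $x$, hence in $B_{5/8}$. If $\varphi$ touches $Z$ from above at $x$, then $\snr{D\varphi(x)}\le1$, and a translate of $\varphi$ touches $z$ from above at $x'$. So \eqref{sub} shows that $\M(D^{2}Z)\ge0$ in $B_{1/2}$, with no restriction on the gradient. By Proposition \ref{w2e}, for $y\in B_{1/4}$ outside a set of measure $c\iota^{\eps_{0}}$ there is $b'$ such that
\begin{equation}\label{touch}
z(x)\le Z(x)\le Z(y)+b'\cdot(x-y)+\snr{x-y}^{2}\quad\mbox{for }x\in B_{1/2}.
\end{equation}

We claim that $Z(y)=z(y)$ at such points. If not, there is a maximizer $x'\ne y$. The cone $z(x')-\snr{\,\cdot-x'}$ then touches $Z$ from below at $y$, which forces $\snr{b'}=1$. But \eqref{touch} at $x=y-b'/4$ gives $-4\iota\le-1/4+1/16$, which is false.

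Next, discard the set where the maximal function of $\snr{D^{2}w^{+}}^{2n/3}1_{B_{1}}$ exceeds $1$. By Lemma \ref{corr} it has measure at most $c\eps^{2n/3}$. Since $2n/3>n/2$, at any remaining point $y$ the Sobolev-Poincar\'e inequality shows that $w^{+}$ is within $c(n)\rho^{2}$ of an affine function on $B_{\rho}(y)$, for every $\rho\le1/2$. Summing over dyadic radii, we see that $w^{+}$ has a first order expansion at $y$ with error at most $c(n)\snr{x-y}^{2}$. Adding the expansions of $z$, $w^{+}$ and $h$, we find $b^{+}$ with
\[
v(x)\le v(y)+b^{+}\cdot(x-y)+c(n,\lambda,\Lambda)\snr{x-y}^{2}\quad\mbox{for }x\in B_{1/8}(y).
\]
The same argument, applied to $-v$ with shift $-\xi$ and operator $X\mapsto-F(-X)$, gives the corresponding lower bound with a vector $b^{-}$. Where both bounds hold we must have $b^{+}=b^{-}$, and this vector is bounded by $c(n,\lambda,\Lambda)$ because $\snr{v}\le1$. The exceptional set has measure at most $c(\iota^{\eps_{0}}+\eps^{2n/3})$. We choose first $\iota$ and then $\eps$ so that this is at most $\delta$.
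\end{proof}

\subsection{Proof of Theorem \ref{cz}}
Replacing $u$ by $u(x_{0}+Rx)/R$, we may assume that $x_{0}=0$ and $R=1$, so that $\omega=\osc_{B_{3}}u$. We may also assume that $\omega>0$. Fix $s\in(s_{0},\min\{m,n\})$. To treat both parts at once, put $\Psi(x,t):=t^{p}$ and $q:=p$ in case (i), and $\Psi:=\Phi$ in case (ii). Constants may now depend on the quantities listed in the theorem. Since $\Psi\le\Phi$, property \eqref{member} holds with $\Psi$ in place of $\Phi$. Moreover,
\begin{gather}
\theta^{q}\Psi(x,t)\le\Psi(x,\theta t)\le\theta^{p}\Psi(x,t)\quad\mbox{for }\theta\in(0,1],\label{p1}\\
\Psi(y,t)\le c\,\Psi(x,t)\quad\mbox{if }x,y\in B_{3}\mbox{ and }t\snr{x-y}\le\omega.\label{p2}
\end{gather}
In case (ii), \eqref{p2} holds because $\snr{a(x)-a(y)}t^{q-p}\le[a]_{0,\beta;B_{3}}\snr{x-y}^{\beta-(q-p)}\omega^{q-p}\le c$.

For $x\in B_{1}$ and $0<r\le2$ define
\begin{gather*}
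\Theta(x,r):=\Psi(x,O(x,r))\,\frac{E(x,r)}r,\qquad \Theta^{*}(x):=\sup_{r\le2}\Theta(x,r),\\
\mathsf M(x):=\omega\Psi(0,\omega)+\sup_{r\le2}\Big(\fint_{B_{r}(x)}\snr{f}^{s}dy\Big)^{1/s}.
\end{gather*}
The function $\Theta$ is continuous. By \eqref{ex2}, \eqref{p1} and \eqref{p2},
\begin{equation}\label{qm}
\Theta(y,\rho)\le c_{1}(r/\rho)^{q+2}\Theta(x,r)\quad\mbox{if }B_{\rho}(y)\subset B_{r}(x).
\end{equation}
Our goal is the estimate
\begin{equation}\label{goal}
\nr{\Theta^{*}}_{L^{m}(B_{1})}\le c\nr{\mathsf M}_{L^{m}(B_{1})}\le c\nr{f}_{L^{m}(B_{3})}+c\,\omega\Psi(0,\omega).
\end{equation}
The second inequality is the maximal theorem, since $m>s$.

\emph{Step 1: a pointwise bound for the excess.} We claim that
\begin{equation}\label{deg}
\Psi(x,E(x,r))\,E(x,r)\le c\,r\,\mathsf M(x)\quad\mbox{for }x\in B_{1},\ r\le2.
\end{equation}
Assume that $\mathsf M(x)<\infty$, and define $T(r)$ by $T(r)\Psi(x,T(r))=r\mathsf M(x)$. We use Lemma \ref{step} with $\alpha_{0}=1$ and $\alpha=1/(p+1)$. If $T(r)\le\omega/r$, then $g:=\snr{f}/\Psi(\cdot,T(r))$ satisfies $\mu_{g}(x,r)\le cT(r)$ by \eqref{p2}. Hence
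\[
E(x,\sigma r)\le\sigma^{\alpha}\max\{E(x,r),cT(r)\}.
\]
If $T(r)>\omega/r$, the same inequality follows from $E(x,\sigma r)\le\omega/(\sigma r)$. By \eqref{p1} we have $\sigma^{\alpha}T(r)\le T(\sigma r)$, and also $E(x,2)\le\omega\le cT(2)$. Induction gives $E(x,r)\le cT(r)$ for $r=2\sigma^{k}$, and \eqref{ex2} extends this to all $r\le2$. This proves \eqref{deg}.

\emph{Step 2: stopping balls have a large slope.} Let $N_{0}:=2^{q+2}c_{1}$. The parameters $N\ge N_{0}$, $\delta>0$ and $\eta>0$ will be chosen in this order, and the constants $c$ do not depend on them. For $t>0$ put
\[
\mathcal E_{t}:=\{x\in B_{1}:\Theta^{*}(x)>Nt,\ \mathsf M(x)\le\eta t\},
\]
and let $x\in\mathcal E_{t}$. If $\eta$ is small, then
\begin{equation}\label{large}
\Theta(y,\rho)\le c\,\omega\Psi(0,\omega)\le c\eta t<t\quad\mbox{for all }y\in B_{1},\ \rho\in[1/100,2].
\end{equation}
Hence there is a largest radius $r_{x}<1/100$ with $\Theta(x,r_{x})=N_{0}t$, and $\Theta(x,r)\le N_{0}t$ for $r\ge r_{x}$. For $y\in B_{r_{x}}(x)$ we have $B_{r_{x}}(x)\subset B_{2r_{x}}(y)$, so \eqref{qm} yields
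\begin{equation}\label{incl}
B_{r_{x}}(x)\cap B_{1}\subset\{\Theta^{*}\ge t\}.
\end{equation}

Let $r:=20r_{x}$, and write $E,O,\xi$ for the values at $(x,r)$. By \eqref{qm}, $t/c\le\Theta(x,r)\le N_{0}t$; in particular $E>0$. From \eqref{p1} and \eqref{deg} we get
\[
\Big(\frac EO\Big)^{q}\le\frac{\Psi(x,E)}{\Psi(x,O)}\le\frac{c\,\mathsf M(x)}{\Theta(x,r)}\le c\eta.
\]
Let $\eps$ be given by Lemma \ref{meas} for our $\delta$. If $\eta$ is small in terms of $\eps$, then \eqref{ex1} gives $\snr{\xi}\ge O/2$ and $\snr{\xi}\ge E/\eps$. Set $T:=\eps\snr{\xi}$ and $g:=\snr{f}/\Psi(\cdot,T)$. By \eqref{p1} and \eqref{p2},
\[
\frac{\mu_{g}(x,r)}E\le\frac{c\,\eps^{-q}\,r\,\mathsf M(x)}{\Psi(x,O)E}=\frac{c\,\eps^{-q}\,\mathsf M(x)}{\Theta(x,r)}\le c\,\eps^{-q}\eta\le\eps,
\]
after a further reduction of $\eta$. Therefore the function $v$ in \eqref{scal}, with $K=E$, satisfies the hypotheses of Lemma \ref{meas}.

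\emph{Step 3: the level set estimate.} We scale back the conclusion of Lemma \ref{meas}, noting that $B_{r/4}(x)=B_{5r_{x}}(x)$. For $y\in B_{5r_{x}}(x)\cap B_{1}$ outside a set of measure $\delta r^{n}$, and for all $\rho\le r/8$,
\[
E(y,\rho)\le N_{1}E\rho/r,\qquad O(y,\rho)\le\snr{\xi}+2N_{1}E\le c\,O.
\]
Thus $\Theta(y,\rho)\le c\,\Theta(x,r)\le ct$ for $\rho\le r/8$. If $r/8\le\rho\le1/100$, then $B_{\rho}(y)\subset B_{3\rho}(x)$ and $3\rho\ge r_{x}$, so $\Theta(y,\rho)\le ct$ by \eqref{qm}. Larger radii are covered by \eqref{large}. We can therefore fix $N$, independently of $\delta$, so that $\Theta^{*}(y)\le Nt$ at all these points $y$. This shows that
\[
\snr{\mathcal E_{t}\cap B_{5r_{x}}(x)}\le\delta r^{n}\le c\,\delta\,\snr{B_{r_{x}}(x)\cap B_{1}}.
\]
By Vitali's lemma there are disjoint balls $B_{r_{x}}(x)$, $x\in\mathcal E_{t}$, whose fivefold dilations cover $\mathcal E_{t}$. Summing over them and using \eqref{incl}, we obtain, with all sets taken in $B_{1}$,
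\[
\snr{\{\Theta^{*}>Nt\}}\le c\,\delta\,\snr{\{\Theta^{*}\ge t\}}+\snr{\{\mathsf M>\eta t\}}.
\]
Multiplying by $mt^{m-1}$ and integrating over $(0,k)$ gives
\[
N^{-m}\int_{B_{1}}\min\{\Theta^{*},k\}^{m}dx\le c\,\delta\int_{B_{1}}\min\{\Theta^{*},k\}^{m}dx+\eta^{-m}\int_{B_{1}}\mathsf M^{m}dx.
\]
We choose $\delta$ with $c\delta\le N^{-m}/2$, which in turn fixes $\eta$. Reabsorbing and letting $k\to\infty$ proves \eqref{goal}.

\emph{Step 4: conclusion.} If $B_{r/2}(y)\subset B_{r}(x)$, then \eqref{ex1} and \eqref{ex2} give
\[
\snr{V(\xi(y,r/2))-V(\xi(x,r))}\le c\,O(x,r)^{p}E(x,r)\le c\,r\,\Theta^{*}(x).
\]
By Theorem \ref{pot}, $\xi(x,r)\to Du(x)$ as $r\to0$. Summing over dyadic radii with $y=x$, we get $\snr{V(Du(x))-V(\xi(x,r))}\le c\,r\,\Theta^{*}(x)$. Using the last display once more, with $r=2\snr{x-y}$, we arrive at
\[
\snr{V(Du(x))-V(Du(y))}\le c\snr{x-y}\big(\Theta^{*}(x)+\Theta^{*}(y)\big)\quad\mbox{for }x,y\in B_{1},\ \snr{x-y}\le1.
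\]
By the difference quotient criterion, $\nr{DV(Du)}_{L^{m}(B_{1})}\le c\nr{\Theta^{*}}_{L^{m}(B_{1})}$. Since $Du$ is continuous and $V^{-1}$ is smooth away from the origin, $u\in W^{2,m}_{loc}(\{Du\ne0\})$. Together with \eqref{goal}, this proves (i).

As $m>n/2$, the function $u$ has a second order Taylor expansion at almost every point of $\{Du\ne0\}$, see \cite[Proposition 2.2]{ccks}. At such a point $O(x,r)\to\snr{Du(x)}$ and $\snr{D^{2}u(x)}\le c\lim_{r\to0}E(x,r)/r$. Hence $\Psi(x,\snr{Du(x)})\snr{D^{2}u(x)}\le c\,\Theta^{*}(x)$, and (ii) follows from \eqref{goal}. \qed

\begin{remark}\label{r3}
The power $p$ in $V$ is optimal. Let $\psi\ge0$ be a $C^{1}$ function of one variable, made of adjacent bumps of width $l_{k}=(k\log^{2}k)^{-1}$ and height $l_{k}/\log k$, $k\ge2$. Then $u(x):=\int_{0}^{x_{1}}\psi^{1/(p+1)}$ is a viscosity solution of
\[
\snr{Du}^{p}\Delta u=\frac{\psi'(x_{1})}{p+1},
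\]
and the datum is continuous. For $0\le p'<p$, the field $\snr{Du}^{p'}Du=\psi^{(p'+1)/(p+1)}e_{1}$ does not have locally bounded variation. In particular $u\notin W^{2,1}_{loc}$.

Some structural condition on $F$ is also needed. In high dimensions there are non-convex operators admitting non-trivial $F$-harmonic functions that are homogeneous of a degree in $(1,2)$ \cite{nv}. Adding a non-zero linear function, we obtain solutions of \eqref{eq} with $f=0$ such that $V(Du)\notin W^{1,m}_{loc}$ for large $m$.
\end{remark}

\end{document}
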